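\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\cc{{\bf C}}
\def\co{\colon\thinspace}
\def\cs{\mathbin{\#}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Spc}{Spin$^c$}
\newcommand{\hd}{\widehat{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of non-splittability]{A short proof of the non-splittability of the rational homology cobordism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Livingston showed that the smooth rational homology cobordism group is far from being generated by 3--manifolds whose first homology has prime power order. The quotient by those manifolds contains a free abelian group of infinite rank, infinite 2--torsion, and infinitely many topologically trivial classes. We derive all three statements from one observation: the Fourier transform of the $d$--invariants pushes forward to zero on the first homology of a bounding rational ball. The argument applies to larger families of lens spaces, and it shows that the topologically trivial classes also have infinite rank in the quotient.
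\end{abstract}

\maketitle

\section{Introduction.}

In~\cite{kl}, Kim and Livingston proved that the primary decomposition of linking forms has no counterpart in $\Theta^3_\qq$, the smooth rational homology cobordism group of 3--manifolds. For instance, $L(15,1)$ is not rationally cobordant to a connected sum of manifolds each having first homology of prime power order.

Write $\Theta^3_R$ for the group of $R$--homology 3--spheres modulo smooth $R$--homology cobordism. Changing coefficients gives a homomorphism
$$\Phi\co \bigoplus_{p \text{ prime}} \Theta^3_{\zz[1/p]} \to \Theta^3_\qq .$$
We give a short proof of the main result of~\cite{kl}, in the following sharpened form. Let $D$ be the positive untwisted Whitehead double of the right-handed trefoil, and call a positive integer \emph{admissible} if it is odd, square free and composite.
\vskip.05in

\noindent{\bf Proposition.} {\sl The following hold in the cokernel of $\Phi$.
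\begin{enumerate}
\item The lens spaces $L(n,1)$ with $n$ admissible are linearly independent. In particular, so are the $L(pq,1)$ with $p<q$ odd primes.
\item The lens spaces $L(4r^2+1,2r)$ with $r>0$ and $4r^2+1$ admissible have order two and are independent over $\zz_2$. There are infinitely many of them.
\item The manifolds $S^3_n(D)\cs -L(n,1)$ with $n$ admissible are linearly independent. Each bounds a topological rational homology ball.
\end{enumerate}}
\vskip.05in

The first two families contain those used for the corresponding statements in~\cite{kl}. The third replaces a family built from torus knots, which was shown there to generate an infinite subgroup.

The proof in~\cite{kl} tests a four-term relation among $d$--invariants, with a separate calculation for each family. Infinite order requires the exponent of the Witt group, a normal form for metabolizers and a sign estimate in three cases. Two-torsion requires locating the Spin--structure and evaluating individual $d$--invariants. The topological examples require an analysis of the knot Floer complexes of $T_{p,p+2}\cs D$. None of these steps is needed here. We expand the $d$--invariants in a Fourier series, push the coefficients into the first homology of the rational ball, and look at the elements of order $n$. Summands of prime power order cannot reach those elements. The three parts of the Proposition then hold because the relevant coefficients are, respectively, positive, nonzero and negative.

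The closest earlier method is that of Miller Eismeier~\cite{me}, who studied \emph{integer} homology cobordism by means of the Fourier transform of the $d$--invariants. He observed that the transform of a connected sum is supported on the coordinate axes, and he exploited its nonvanishing for lens spaces. What we add is the passage through a rational ball, where homology is not preserved and different summands can interfere (Theorems~\ref{pushthm} and~\ref{obstructthm}). The use of $d$--invariants and of $D$ in this problem comes from~\cite{kl} and~\cite{hlr}. Related quotients of $\Theta^3_\qq$ are treated by Aceto, Celoria and Park~\cite{acp} using lattices, and by Golla and Larson~\cite{gl} using metabolizers.
\vskip.05in

\noindent{\bf Definition.} Following~\cite{kl}, a rational homology sphere \emph{splits} if its class lies in the image of $\Phi$.
\vskip.05in

\noindent{\bf Outline.} Sections~\ref{secdef} and~\ref{secsums} fix notation and prove two elementary lemmas. Section~\ref{secobstruct} derives the obstruction, which is then applied as follows.
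\begin{itemize}
\item Section~\ref{seclens} computes the Fourier coefficients of lens spaces.
\item Sections~\ref{secinfinite}, \ref{sectwo} and~\ref{sectop} prove parts (1), (2) and (3) of the Proposition.
\item Appendix~\ref{appr} checks that $4r^2+1$ is admissible infinitely often.
\end{itemize}

\section{Definitions}\label{secdef}

Manifolds are compact, connected, oriented and, unless stated otherwise, smooth. Homology has integer coefficients. We orient $L(n,m)$ as $n/m$--surgery on the unknot $U$.

If $Z$ is a rational homology 3--sphere or 4--ball, then $H_1(Z)$ and $H_2(Z)$ are finite. The universal coefficient theorem therefore gives a natural isomorphism
$$H^2(Z)\cong \operatorname{Hom}(H_1(Z),\qq/\zz)\cong \operatorname{Hom}(H_1(Z),\cc^*),$$
and we regard each $\alpha\in H^2(Z)$ as a character of $H_1(Z)$.

The set of \Spc--structures on $Z$ is nonempty~\cite{gs}. The group $H^2(Z)$ acts on it freely and transitively, compatibly with restriction, and $c_1(\alpha\cdot\fs)=c_1(\fs)+2\alpha$. Thus a 3--manifold $Y$ with $|H_1(Y)|$ odd has exactly one \Spc--structure with $c_1=0$. This is the Spin--structure, which we denote $\fs_Y$.

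\section{Metabolizers and \Spc--structures for connected sums}\label{secsums}

Let $X$ be a rational homology ball with $\partial X=Y_1\cs\cdots\cs Y_N$. Write $\iota_j\co H_1(Y_j)\to H_1(X)$ for the natural map. A \Spc--structure $\ft$ on $X$ induces one on each $Y_j$, written $\ft_j$. The linking form $\beta$ of $\partial X$ is the orthogonal sum of the nonsingular linking forms of the $Y_j$, and it vanishes on the kernel of $H_1(\partial X)\to H_1(X)$ (see~\cite{cg}). This is all we need to know about metabolizers. The next two lemmas are variants of results in~\cite[Sections 3 and 4]{kl}.

\begin{lemma}\label{injlemma}
If $|H_1(Y_j)|$ is square free, then $\iota_j$ is injective.
\end{lemma}

\begin{proof}
An element $h\in H_1(Y_j)$ of prime order $p$ generates the whole $p$--primary part, which is an orthogonal summand. Hence $\beta(h,h)\neq 0$, and so $\iota_j(h)\ne0$.
\end{proof}

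\begin{lemma}\label{spinlemma}
There is a \Spc--structure $\ft$ on $X$ such that $\ft_j=\fs_{Y_j}$ whenever $|H_1(Y_j)|$ is odd.
\end{lemma}

\begin{proof}
Take any $\ft'$. As $H^2(X)$ is finite, we can write $c_1(\ft')=u+2v$ with the order of $u$ a power of two. Then $\ft=(-v)\cdot\ft'$ has $c_1(\ft)=u$, which maps to zero in every group of odd order.
\end{proof}

\section{Obstructions from $d$--invariants}\label{secobstruct}

Ozsv\'ath and Szab\'o~\cite{os} assign a rational number $d(Y,\fs)$ to each rational homology sphere with a \Spc--structure. It is additive under connected sum, changes sign with the orientation, and is unchanged by conjugation of $\fs$. It vanishes if $Y$ bounds a rational homology ball over which $\fs$ extends.

\subsection{Fourier coefficients}

\begin{definition}
For $h\in H_1(Y)$, set
$$\hd(Y,\fs,h)=\frac1{|H_1(Y)|}\sum_{\alpha\in H^2(Y)} d(Y,\alpha\cdot\fs)\,\overline{\alpha(h)}.$$
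\end{definition}

By Fourier inversion, $d(Y,\alpha\cdot\fs)=\sum_h \hd(Y,\fs,h)\,\alpha(h)$. Replacing $\fs$ with $\gamma\cdot\fs$ multiplies $\hd(Y,\fs,h)$ by $\gamma(h)$, so whether a coefficient vanishes does not depend on $\fs$.

\begin{theorem}\label{pushthm}
Let $X$ be a rational homology ball with $\partial X=Y_1\cs\cdots\cs Y_N$, and let $\ft$ be a \Spc--structure on $X$. For every $g\in H_1(X)$,
\begin{equation}\label{pusheq}
\sum_{j=1}^N\ \sum_{h\in\iota_j^{-1}(g)}\hd(Y_j,\ft_j,h)=0.
\end{equation}
\end{theorem}

\begin{proof}
For each $\alpha\in H^2(X)$, the $d$--invariant of $(\alpha\cdot\ft)|_{\partial X}$ is zero. Thus
$$0=\sum_j d\bigl(Y_j,(\alpha\circ\iota_j)\cdot\ft_j\bigr)=\sum_j\sum_{h\in H_1(Y_j)}\hd(Y_j,\ft_j,h)\,\alpha(\iota_j(h)).$$
Multiply by $\overline{\alpha(g)}$ and average over $\alpha$. By orthogonality of characters, exactly the terms with $\iota_j(h)=g$ remain.
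\end{proof}

\subsection{Obstruction theorem}

When $H_1(Y)$ is cyclic of odd order, put
$$T(Y)=\sum_{h \text{ generates } H_1(Y)}\hd(Y,\fs_Y,h).$$
Note that $T(-Y)=-T(Y)$, and that an abelian group of square free order is cyclic.

\begin{theorem}\label{obstructthm}
Let $n$ be admissible. Suppose that $Y_1\cs\cdots\cs Y_l$ splits, where $|H_1(Y_j)|=n$ for $j\le k$ and $|H_1(Y_j)|<n$ for $k<j\le l$. Then:
\begin{enumerate}
\item $T(Y_1)+\cdots+T(Y_k)=0$.
\item If $k=1$, then $\hd(Y_1,\fs_{Y_1},h)=0$ for every generator $h$ of $H_1(Y_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first homology of a $\zz[1/p]$--homology sphere is a $p$--group. So there are manifolds $Y_{l+1},\dots,Y_N$, each with first homology of prime power order, such that $Y_1\cs\cdots\cs Y_N$ bounds a rational homology ball $X$. Choose $\ft$ as in Lemma~\ref{spinlemma}.

If $j>k$, then $n$ does not divide $|H_1(Y_j)|$, so the image of $\iota_j$ has no element of order $n$. If $j\le k$, then $\iota_j$ is injective by Lemma~\ref{injlemma}, so $\iota_j(h)$ has order $n$ exactly when $h$ is a generator. Summing~\eqref{pusheq} over all $g$ of order $n$ gives (1). When $k=1$, equation~\eqref{pusheq} for $g=\iota_1(h)$ has a single term, which gives (2).
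\end{proof}

\section{Lens space examples}\label{seclens}

Let $0<m<n$ be relatively prime. In~\cite[Section 4.1]{os} the \Spc--structures on $L(n,m)$ are labeled $\fs_i$, $i\in\zz_n$, in such a way that $\fs_{i+1}=\mu\cdot\fs_i$ for a fixed generator $\mu$ of $H^2(L(n,m))$. Proposition~4.8 of~\cite{os} states that for $0\le i<n+m$,
\begin{equation}\label{receq}
d(L(n,m),\fs_i)=\frac{(2i+1-n-m)^2-nm}{4nm}-d(L(m,n'),\fs_{i'}).
\end{equation}
Here $n'$ and $i'$ are the residues of $n$ and $i$ modulo $m$, and the last term is zero if $m=1$.

The following formula is known. Up to normalization it is the Reidemeister torsion of the lens space (see~\cite{nem, me}). We derive it from~\eqref{receq} through a difference equation that is also known (compare~\cite{ll, jrw}).

\begin{lemma}\label{lenslemma}
Let $h\in H_1(L(n,m))$ be nonzero and let $\zeta=\overline{\mu(h)}$. Then
$$\hd(L(n,m),\fs_0,h)=\frac{2}{n(\zeta-1)(\zeta^{-m}-1)}.$$
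In particular this number is nonzero, and it is positive if $m=1$.
\end{lemma}

\begin{proof}
Write $d_i=d(L(n,m),\fs_i)$. For $0\le i<n$, apply~\eqref{receq} at $i+m$ and at $i$ and subtract. The last terms cancel, leaving
$$d_{i+m}-d_i=\frac{2i+1-n}{n}.$$
Multiply by $\zeta^i$ and sum over $0\le i<n$. Since $\zeta^n=1$ and $\zeta\ne1$, we have $\sum\zeta^i=0$ and $\sum i\zeta^i=n/(\zeta-1)$. Hence
$$(\zeta^{-m}-1)\sum_i d_i\zeta^i=\frac2{\zeta-1},$$
and the sum on the left is $n\,\hd(L(n,m),\fs_0,h)$. For $m=1$ the denominator in the statement is $n|\zeta-1|^2$.
\end{proof}

\section{Infinite order examples}\label{secinfinite}

\begin{theorem}
The lens spaces $L(n,1)$ with $n$ admissible are linearly independent in the cokernel of $\Phi$.
\end{theorem}

\begin{proof}
By~\eqref{receq}, $d(L(n,1),\fs_i)=((2i-n)^2-n)/(4n)$ for $0\le i<n$. The maximum occurs only at $i=0$, so $\fs_0$ is self-conjugate and is therefore the Spin--structure. Lemma~\ref{lenslemma} now gives $T(L(n,1))>0$.

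Suppose that a nontrivial linear combination splits. Let $n$ be the largest order that occurs in it, and let $c\ne0$ be the coefficient of $L(n,1)$. Theorem~\ref{obstructthm}(1) gives $c\,T(L(n,1))=0$, a contradiction.
\end{proof}

\section{Infinite 2--torsion}\label{sectwo}

\begin{theorem}
The lens spaces $L(4r^2+1,2r)$ with $r>0$ and $4r^2+1$ admissible form a basis of an infinite dimensional $\zz_2$--vector space in the cokernel of $\Phi$.
\end{theorem}

\begin{proof}
The family is infinite by Lemma~\ref{sievelemma}. Since $(2r)^2\equiv-1 \pmod{4r^2+1}$, each member has an orientation reversing diffeomorphism, so twice its class is zero.

Suppose that a nonempty sum of distinct members splits. Exactly one summand has first homology of the largest order. By Theorem~\ref{obstructthm}(2), its Fourier coefficients at generators vanish. This contradicts Lemma~\ref{lenslemma}.
\end{proof}

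\section{Topologically trivial examples}\label{sectop}

Let $K\subset S^3$ be a knot and let $n>0$. For $i\in\zz_n$, let $\fs_i$ be the \Spc--structure on $S^3_n(K)$ that extends over the trace of the surgery with $c_1$ evaluating to $2i-n$ modulo $2n$ on a capped Seifert surface~\cite{os2}. Then $c_1(\fs_0)=0$, and $\fs_{i+1}=\mu\cdot\fs_i$ for a generator $\mu$ of $H^2(S^3_n(K))$. We use three published facts.

\begin{itemize}
\item There are integers $V_i(K)\ge0$, which vanish when $i$ is at least the genus of $K$, such that for $0\le i<n$,
$$d(S^3_n(K),\fs_i)=d(S^3_n(U),\fs_i)-2\max\{V_i(K),V_{n-i}(K)\}.$$
This is the formula of Ni and Wu~\cite[Proposition 1.6 and Section 2.2]{nw}.\vskip.05in

\item If the concordance invariant $\tau(K)$ is positive, then $V_0(K)>0$ \cite[Proposition 2.3]{hw}.\vskip.05in

\item The genus one knot $D$ has $\tau(D)=1$ \cite{hedden}. It has Alexander polynomial one, so it is topologically slice~\cite{fq}.
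\end{itemize}

\begin{theorem}
The manifolds $M_n=S^3_n(D)\cs-L(n,1)$ bound topological rational homology balls. Those with $n$ admissible are linearly independent in the cokernel of $\Phi$.
\end{theorem}

\begin{proof}
Surgery along a locally flat concordance from $D$ to $U$ gives a topological homology cobordism from $S^3_n(D)$ to $S^3_n(U)=L(n,1)$. Removing a neighborhood of an arc joining its two ends leaves a rational homology ball bounded by $M_n$.

By the facts above, $d(S^3_n(D),\fs_i)-d(S^3_n(U),\fs_i)$ equals $-2V_0(D)<0$ for $i=0$ and is zero for $0<i<n$. So each Fourier coefficient of $S^3_n(D)$ based at $\fs_0$ is less than the corresponding coefficient of $L(n,1)$ by $2V_0(D)/n$. For odd $n$ it follows that
$$T(S^3_n(D))-T(L(n,1))<0.$$

Suppose that a nontrivial linear combination of the $M_n$, with $n$ admissible, splits. Let $n$ be the largest index that occurs, with coefficient $c\neq0$. Apply Theorem~\ref{obstructthm}(1), counting the two halves of each manifold in the combination as separate summands. It gives $c\,\bigl(T(S^3_n(D))-T(L(n,1))\bigr)=0$, a contradiction.
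\end{proof}

\appendix
\section{Finding the $r$}\label{appr}

The argument is the classical sieve for square free values of a quadratic polynomial (compare~\cite{est}).

\begin{lemma}\label{sievelemma}
The integer $4r^2+1$ is admissible for infinitely many $r>0$.
\end{lemma}

\begin{proof}
Fix an integer $x>0$ and consider $1\le r\le x$. If $p$ is prime and $p^2$ divides $4r^2+1$, then $p\equiv1\pmod 4$, $p\le 2x$, and $r$ lies in one of two residue classes modulo $p^2$. So the number of $r$ for which $4r^2+1$ is not square free is at most
$$\sum_{\substack{p\le 2x\\ p\equiv1\ (4)}}2\Bigl(\frac{x}{p^2}+1\Bigr)\le 2x\sum_{k\ge1}\frac1{(4k)^2}+2\pi(2x)\le\frac x4+o(x),$$
where $\pi$ is the prime counting function. On the other hand, $4r^2+1$ is a proper multiple of $5$ whenever $r>1$ and $r\equiv\pm1\pmod5$, which accounts for $2x/5+O(1)$ values of $r$. Since $2/5>1/4$, the lemma follows.
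\end{proof}

\begin{thebibliography}{99}

\bibitem{acp} P.~Aceto, D.~Celoria and J.~Park, \emph{Rational cobordisms and integral homology}, Compos. Math. {\bf 156} (2020), 1825--1845.

\bibitem{cg} A.~Casson and C.~McA.~Gordon, \emph{Cobordism of classical knots}, in: \`A la recherche de la topologie perdue, Progr. Math. {\bf 62}, Birkh\"auser, 1986, 181--199.

\bibitem{est} T.~Estermann, \emph{Einige S\"atze \"uber quadratfreie Zahlen}, Math. Ann. {\bf 105} (1931), 653--662.

\bibitem{fq} M.~Freedman and F.~Quinn, \emph{Topology of 4--manifolds}, Princeton University Press, 1990.

\bibitem{gl} M.~Golla and K.~Larson, \emph{Linear independence in the rational homology cobordism group}, arXiv:1803.07931.

\bibitem{gs} R.~Gompf and A.~Stipsicz, \emph{4--manifolds and Kirby calculus}, Grad. Stud. Math. {\bf 20}, Amer. Math. Soc., 1999.

\bibitem{hedden} M.~Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. {\bf 11} (2007), 2277--2338.

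\bibitem{hlr} M.~Hedden, C.~Livingston and D.~Ruberman, \emph{Topologically slice knots with nontrivial Alexander polynomial}, Adv. Math. {\bf 231} (2012), 913--939.

\bibitem{hw} J.~Hom and Z.~Wu, \emph{Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant}, J. Symplectic Geom. {\bf 14} (2016), 305--323.

\bibitem{jrw} S.~Jabuka, S.~Robins and X.~Wang, \emph{Heegaard Floer correction terms and Dedekind--Rademacher sums}, arXiv:1105.4397.

\bibitem{kl} S.-G.~Kim and C.~Livingston, \emph{Nonsplittability of the rational homology cobordism group of 3--manifolds}, Pacific J. Math. {\bf 271} (2014), 183--211. References are to arXiv:1211.3712.

\bibitem{ll} D.~Lee and R.~Lipshitz, \emph{Covering spaces and $\qq$--gradings on Heegaard Floer homology}, J. Symplectic Geom. {\bf 6} (2008), 33--59.

\bibitem{me} M.~Miller Eismeier, \emph{Fourier transforms and integer homology cobordism}, arXiv:2206.07029.

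\bibitem{nem} A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3--manifolds}, Geom. Topol. {\bf 9} (2005), 991--1042.

\bibitem{nw} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. {\bf 706} (2015), 1--17.

\bibitem{os} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. {\bf 173} (2003), 179--261.

\bibitem{os2} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. {\bf 8} (2008), 101--153.

\end{thebibliography}

\end{document}
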